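# How Much Neighborly Help Does a Hard Problem Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many optimal solutions to locally modified instances are needed to solve an instance of a hard problem efficiently? Burjons, Frei, Hemaspaandra, Komm, and Wehner showed that, for Vertex Cover, two one-vertex-deleted subgraphs are enough and one is not. They asked whether one-edge-deleted subgraphs help at all, and whether any problem has a threshold above two.

We answer both questions by classifying an infinite family of problems: delete as few vertices as possible to obtain a graph in $\Pi$, where $\Pi$ is any nontrivial hereditary property determined by the blocks of a graph. Unless $\mathrm P=\mathrm{NP}$, optimal solutions to $q$ adaptively chosen one-vertex-deleted subgraphs suffice *if and only if* every minimal forbidden induced subgraph of $\Pi$ has at most $q$ vertices. For example, destroying all $d$-cliques takes exactly $d$ queries. No constant number suffices for Feedback Vertex Set, Odd Cycle Transversal, Planar Deletion, or Chordal Deletion.

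In contrast, every problem in the family, including Vertex Cover, stays NP-hard when optimal solutions to *all* one-edge-deleted subgraphs are given.

## 1 Introduction and Related Work

Section 1.1 recalls the model and defines the problems, Section 1.2 discusses earlier work, and Section 1.3 states the results.

### 1.1 The Model

Suppose that we want to destroy all triangles of a graph by deleting as few vertices as possible. We can pick a triangle, solve the three instances in which one of its vertices is already deleted, and keep the best outcome. Could a cleverer algorithm manage with two subinstances? It might select its vertices by inspecting the whole graph, and it might use the two solutions in any way.

Burjons et al. [5] introduced a model for such questions. On input $G$, a polynomial-time algorithm may ask an oracle for optimal solutions to *neighbors* of $G$. Depending on the local modification, these are the graphs $G-v$ or the graphs $G-e$. Queries are adaptive, and the algorithm must output an optimal solution for $G$ whichever optimal solutions the oracle returns. We call a problem *NP-hard with $q$ queries* if such an algorithm with at most $q$ queries would imply $\mathrm P=\mathrm{NP}$.

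A class $\Pi$ of graphs is a *block property* if

- it is closed under induced subgraphs, contains $K_1$, and omits some graph, and
- it contains every graph whose blocks all belong to $\Pi$.

Examples are the edgeless, triangle-free, acyclic, bipartite, planar, chordal, and perfect graphs. A *solution* of $\Pi$-Deletion for $G$ is a vertex set $S$ with $G-S\in\Pi$, and the task is to find a smallest one.

An *obstruction* is a graph outside $\Pi$ whose proper induced subgraphs all lie in $\Pi$. Every obstruction of a block property is $K_2$ or 2-connected. Let $d(\Pi)\in\{2,3,\dots,\infty\}$ be the supremum of the numbers of vertices of the obstructions.

### 1.2 Related Concepts

**Vertex Deletion.** Lewis and Yannakakis [10] proved that $\Pi$-Deletion is NP-hard for every nontrivial hereditary property. Guruswami and Lee [9] proved inapproximability results for hitting a fixed 2-connected graph. Like them, we place copies of a forbidden graph on the edges of a hypergraph.

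**Self-Reducibility and Reoptimization.** An algorithm in our setting is a self-reduction with a bounded number of recursive calls. With one call, the recursion is a chain and can be unrolled. This is the usual hardness argument in reoptimization [3], and it gives the one-query lower bounds in [5]. With two calls, the recursion tree has exponential size. We know of no earlier lower bound in this model beyond one query for a problem that further queries make easy.

**Membership Comparability.** Beigel, Kummer, and Stephan [2], Ogihara [13], and Agrawal and Arvind [1] showed that excluding one possible answer pattern for a constant number of formulas suffices to decide satisfiability. We borrow their method of pruning a list of formulas.

**Criticality and Stability.** Building solutions for all neighbors into a reduction is the main technique of [5]. It goes back to the work on critical instances by Papadimitriou and Wolfe [14] and Cai and Meyer [6]. As explained in [5], the known construction for Vertex Cover fails because the built-in solutions need not be optimal. Our graphs are critical for negative instances and *stable*, in the sense of [8], for positive ones.

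### 1.3 Results

Our main theorem determines how many queries are needed under vertex deletion.

**Theorem 1.** *Let $\Pi$ be a block property, let $q\ge0$ be an integer, and let the local modification be the deletion of a vertex. If $q\ge d(\Pi)$, then $\Pi$-Deletion can be solved in polynomial time with $q$ queries. If $q<d(\Pi)$, then it is NP-hard with $q$ queries.*

Thus the obvious branching algorithm is optimal, and every integer $d\ge2$ is the threshold of a natural problem. This answers the question about thresholds above two in [5, Section 5]. If $\Pi$ can be recognized in polynomial time, then querying all vertices always works. So problems such as Feedback Vertex Set become easy with neighborly help, but not with any constant amount of it.

**Theorem 2.** *Let $\Pi$ be a block property, and let the local modification be the deletion of an edge. Then $\Pi$-Deletion is NP-hard even with unlimited queries.*

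The case of Vertex Cover is the open entry in [5, Table 1].

**Table 1.** The number of queries needed for a polynomial-time algorithm, assuming $\mathrm P\ne\mathrm{NP}$. Only the entry marked [5] was known.

| Problem | Delete $v$ | Delete $e$ |
|---|---|---|
| Vertex Cover | exactly 2 [5] | no number suffices |
| Triangle Transversal | exactly 3 | no number suffices |
| Hitting a 2-connected graph on $d$ vertices, induced or not | exactly $d$ | no number suffices |
| Feedback Vertex Set; Odd Cycle Transversal; Planar, Chordal, and Perfect Deletion | no constant suffices, but $\lvert V(G)\rvert$ does | no number suffices |

The assumption about blocks cannot simply be dropped. Disjoint unions of paths have infinitely many obstructions, yet four queries suffice: branch on a vertex and three of its neighbors, and solve graphs of maximum degree two directly.

## 2 Pruning Satisfiability

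A *hitting set* of a hypergraph $\mathcal H$ meets every hyperedge. The *incidence graph* $I(\mathcal H)$ joins each hyperedge to its vertices. Girth and distances in $\mathcal H$ always refer to $I(\mathcal H)$. We call $\mathcal H$ *linear* if any two hyperedges share at most one vertex.

Fix an obstruction $H$ with $d$ vertices. For a linear $d$-uniform hypergraph $\mathcal H$, let $G(\mathcal H)$ be the graph obtained by placing a copy of $H$ on each hyperedge. These copies are induced, so every solution for $G(\mathcal H)$ is a hitting set. The next lemma gives a partial converse.

**Lemma 3.** *Let $Z$ be a set of vertices containing no hyperedge. If $Z$ and the hyperedges induce a forest in $I(\mathcal H)$, then $G(\mathcal H)[Z]\in\Pi$.*

*Proof.* Suppose that a cycle of $G(\mathcal H)[Z]$ passes, at a vertex $v$, from one copy of $H$ to another. The rest of the cycle connects the two hyperedges without using $v$, which gives a cycle in the incidence graph. Hence every cycle, and so every block, lies within one copy. Each block is therefore a proper induced subgraph of $H$ or a single vertex, and it belongs to $\Pi$. ∎

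We will not be able to answer all queries correctly. Instead, we arrange that a wrong answer is itself informative. In what follows, 3-CNF formulas may repeat a literal within a clause.

**Definition 4.** A *$q$-screen* for $\Pi$ consists of a constant $R\ge2$ and a polynomial-time map from 3-CNF formulas $\varphi_1,\dots,\varphi_R$ to a hypergraph $\mathcal H$ as above and an integer $k$, with the following properties.

- **(S1)** Every hitting set has size at least $k$. If one has size $k$, then some $\varphi_j$ is satisfiable. If some $\varphi_j$ is satisfiable, then $G(\mathcal H)$ has a solution of size $k$.
- **(S2)** For every vertex $v$, we can compute in polynomial time a solution $S_v$ of size $k+1$ that contains $v$.
- **(S3)** For every set $Q$ of at most $q$ vertices, we can compute in polynomial time an index $j$ such that, if $\varphi_j$ is the only satisfiable formula, no hitting set of size $k$ meets $Q$.

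**Lemma 5.** *If $\Pi$ has a $q$-screen, then $\Pi$-Deletion is NP-hard with $q$ vertex-deletion queries.*

*Proof.* Let $A$ be a polynomial-time algorithm with at most $q$ queries. Given $\varphi_1,\dots,\varphi_R$, run $A$ on $G=G(\mathcal H)$ and answer each query $G-v$ by $S_v\setminus\{v\}$. Stop $A$ if it exceeds its time or query bound. If it outputs a hitting set of size $k$, then some formula is satisfiable.

Otherwise, let $Q$ be the set of vertices whose queries were answered, and take $j$ from (S3). We claim that $\varphi_j$ is not the only satisfiable formula. Suppose that it is. For $v\in Q$, a solution for $G-v$ of size below $k$ would extend to a hitting set of size at most $k$ containing $v$. This is impossible, so all our answers were optimal. But then $A$ must have returned a solution of size $k$, a contradiction.

Among any $R$ formulas, we can thus either certify that one is satisfiable or discard one without losing the last satisfiable formula.

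To decide a formula $\varphi$, maintain a list of fewer than $R$ assignments to its first $i$ variables, one of which extends to a satisfying assignment if $\varphi$ is satisfiable. Represent them by adding unit clauses to $\varphi$. Extend each assignment in both ways to the next variable, and apply the procedure above until the list is short again. Once all variables are assigned, evaluate $\varphi$. This takes polynomial time. ∎

## 3 Deleting a Vertex

We first construct screens for properties with bounded obstructions, where we obtain the exact threshold. We then turn to unbounded obstructions.

### 3.1 Bounded Obstructions

Consider variables that take *colors* in $[d]=\{1,\dots,d\}$. A *color clause* is a disjunction of $d$ literals of the form $x=a$. It is *rainbow* if each color occurs in exactly one literal. Every constant assignment satisfies every rainbow clause. The incidence graph of a set of clauses joins each clause to its variables.

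The following lemma is a variant of the constructions of Erdős [7] and Müller [12]. It is proved in Appendix A.

**Lemma 6.** *For all $d\ge3$ and $g$, there is a set of rainbow clauses, each on $d$ distinct variables, whose incidence graph has girth greater than $g$ and whose only satisfying assignments are constant.*

**Theorem 7.** *If $3\le d=d(\Pi)<\infty$, then $\Pi$ has a $(d-1)$-screen.*

*Proof.* Let $H$ be an obstruction with $d$ vertices. We use $R=d^2$ formulas, indexed by pairs $j=(c,i)\in[d]^2$.

*The clauses.* There is one central variable $z$. For each $j$, there is a gadget consisting of a variable $y_j$ and further private variables. For each $c$, choose colors $a_{(c,1)},\dots,a_{(c,d)}$ that differ from $c$ and include all $d-1$ other colors. Add the *alarm clause*
$$A_c=\bigvee_{i=1}^d\bigl(y_{(c,i)}=a_{(c,i)}\bigr).$$
The constant assignment $c$ violates $A_c$ and satisfies the other alarm clauses. All remaining clauses will be rainbow.

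An implication $u\in B\Rightarrow x\in B$ is the rainbow clause $\bigvee_{a\notin B}(u=a)\vee\bigvee_{a\in B}(x=a)$. For $j=(c,i)$, add the implications

1. $z=a\Rightarrow x=a$, for every $a\ne c$ and every variable $x$ of the gadget, including $y_j$;
2. $z\in\{c,a_j\}\Rightarrow y_j\in\{c,a_j\}$;
3. $y_j=c\Rightarrow x=c$, for every private variable $x$.

These leave two possibilities. Either all variables of the gadget equal $z$, or $z=c$ and $y_j=a_j$. In the second case, we call the gadget *active*.

Any disjunction of literals with distinct colors can be completed to a rainbow clause: add $y_j=c$ if the color $c$ is absent, and add $z=a$ for each other absent color $a$. The added literals are false when the gadget is active.

We use such completed clauses to encode $\varphi_j$. Its variables become private variables, and its literals $x$ and $\neg x$ become $x=1$ and $x=2$. For each of its clauses, take new private variables $w_1,w_2,w_3$ and add the completion of
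$$(w_1=1)\vee(w_2=2)\vee(w_3=3).$$
If the $p$th literal of the clause is $x=b$, choose $e\in\{1,2,3\}\setminus\{p,b\}$ and add the completion of $(w_p=e)\vee(x=b)$. In an active gadget, $w_p=p$ now forces the $p$th literal to be true. Conversely, we can set $w_p=p$ if that literal is true and $w_p=e$ otherwise. So gadget $j$ can be active exactly if $\varphi_j$ is satisfiable.

In a satisfying assignment with $z=c$, the clause $A_c$ forces some gadget $(c,i)$ to be active. Conversely, if $\varphi_{(c,i)}$ is satisfiable, we can activate its gadget and give all other variables the color $c$. This satisfies all clauses.

*Removing short cycles.* Apply Lemma 6 with $g=2d$. Replace each variable $x$ by a chain of copies of the resulting clause set. Consecutive copies share one variable, a *joint*, and the two joints of a copy are distinct. Give each occurrence of $x$ in a literal its own joint, at least $2d$ copies away from the others in use.

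All variables of a chain are forced to be equal, and we count them as part of the gadget of $x$, if there is one. Each clause now has $d$ distinct variables, and the girth exceeds $2d$.

*The hypergraph.* Let $k$ be the number of variables. The vertices of $\mathcal H$ are the pairs $(x,a)$. Its hyperedges are the sets $\{x\}\times[d]$ and the clauses, read as sets of literals. Contracting each hyperedge $\{x\}\times[d]$ together with its vertices turns $I(\mathcal H)$ into the incidence graph of the clauses. Hence $\mathcal H$ has girth greater than $2d$.

Let $S$ be a hitting set. By Lemma 3, any $d$ or fewer vertices outside $S$ induce a graph in $\Pi$. As no obstruction is larger, $S$ is a solution.

The hyperedges $\{x\}\times[d]$ are disjoint, so the hitting sets of size at most $k$ are exactly the satisfying assignments. This proves (S1). For (S2) and $v=(x,a)$, take all vertices of color $a$ and one vertex of $A_a$.

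For (S3), let $|Q|\le d-1$. Choose a color $c$ that does not occur in $Q$, and then an index $j=(c,i)$ whose gadget does not meet $Q$. If $\varphi_j$ is the only satisfiable formula, every hitting set of size $k$ consists of vertices of color $c$ and vertices of gadget $j$. It therefore avoids $Q$. ∎

### 3.2 Unbounded Obstructions

For Feedback Vertex Set, large girth is no longer enough, since a long cycle through many copies of $H$ is also an obstruction. We need hitting sets that leave an actual forest. The next lemma provides a fixed gadget, a *register*, that stores a few bits under this restriction. Its last property is the crucial one: any $q$ vertices can be excluded from all minimum hitting sets by setting these bits suitably.

**Lemma 8.** *Let $q\ge1$ and $d\ge400q$. There are an integer $J\ge2$ and a linear $d$-uniform hypergraph $W$ with disjoint sets $T_{i,b}$ of $5d$ terminals each, for $i\in[J]$ and $b\in\{0,1\}$, such that no two terminals share a hyperedge. Every minimum hitting set of $W$ has a state $\sigma\in\{0,1\}^J$, and the following hold.*

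- **(W1)** *Every state occurs, and every vertex lies in some minimum hitting set.*
- **(W2)** *A minimum hitting set with state $\sigma$ avoids $T_{i,1-\sigma_i}$ and misses fewer than $75q$ vertices of $T_{i,\sigma_i}$, for every $i$.*
- **(W3)** *For every minimum hitting set $S$, the graph $I(W)-S$ is a forest with at most one terminal in each component.*
- **(W4)** *For every set $Q$ of at most $q$ vertices, there is an $s\in\{0,1\}^{J-1}$ such that no minimum hitting set with state $(s,0)$ or $(s,1)$ meets $Q$.*

The proof is in Appendix B. We call the first $J-1$ bits of a state its *address* and the last bit its *payload*. Since $W$ depends only on $q$ and $d$, it and all its minimum hitting sets can be hard-wired into a reduction.

**Theorem 9.** *If $q\ge1$ and $\Pi$ has an obstruction with $d\ge400q$ vertices, then $\Pi$ has a $q$-screen.*

*Proof.* Take $W$ from Lemma 8, and index the $R=2^{J-1}$ formulas by addresses. Compute a 3-CNF formula $\Psi'$, with $J-1$ address variables and further variables, that can be satisfied with address $s$ exactly if $\varphi_s$ is satisfiable. With two new variables, let
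$$\Psi=t_1\wedge t_2\wedge\bigwedge_{C\in\Psi'}(C\vee\neg t_1\vee\neg t_2).$$
Every assignment with $t_1\ne t_2$ violates exactly one clause of $\Psi$.

Take one copy of $W$ for each occurrence of a literal in $\Psi$. The occurrence is represented by the corresponding address bit if its variable is an address variable, and by the payload otherwise. Write down the following clauses on these bits:

- the clauses of $\Psi$;
- chains of equalities forcing all copies to have the same address;
- chains of equalities forcing payloads that represent the same variable to agree.

Each equality is a pair of two-literal clauses. Every clause has at most five literals, and every bit occurs in at most five clauses.

Turn each clause into a hyperedge of $d$ terminals. For a literal saying that bit $i$ of a copy equals $b$, use at least $\lfloor d/5\rfloor\ge80q$ terminals from the set $T_{i,b}$ of that copy. No terminal is used twice. Call the resulting linear hypergraph $\mathcal H$, and let $k$ be the sum of the minimum hitting set sizes of the copies.

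Suppose that we choose a minimum hitting set in each copy. By (W2), their union meets exactly the hyperedges of the true clauses. By (W3), deleting the union from $I(\mathcal H)$ leaves a forest, because each component within a copy is attached to at most one clause. By Lemma 3, every hitting set that contains such a union is a solution.

A hitting set of size at most $k$ must be minimum in each copy. It therefore describes a satisfying assignment of $\Psi$. Conversely, (W1) turns every satisfying assignment into a solution of size $k$. This proves (S1).

For (S2), choose a minimum hitting set containing $v$ in the copy of $v$. Its address and payload extend to an assignment with $t_1\ne t_2$. Choose matching minimum hitting sets in the other copies, and add one vertex for the single false clause.

For (S3), project $Q$ to $W$ and take $s$ from (W4). If $\varphi_s$ is the only satisfiable formula, every hitting set of size $k$ has address $s$ in every copy, so it avoids $Q$. ∎

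*Proof of Theorem 1.* Let $q\ge d(\Pi)$. Search for an induced obstruction by brute force. If there is none, return the empty set. Otherwise, every optimal solution contains a vertex of the obstruction. Query $G-v$ for each such vertex $v$, add $v$ to the answer, and return the smallest result.

Now let $q<d(\Pi)$. It suffices to consider $q\ge1$. If $d(\Pi)=2$, the problem is Vertex Cover, and hardness with one query is [5, Theorem 17]. If $3\le d(\Pi)<\infty$, apply Theorem 7 and Lemma 5. If $d(\Pi)=\infty$, apply Theorem 9 and Lemma 5. ∎

## 4 Deleting an Edge

We use the following result of Burjons et al. [5, Lemma 5]. From a 3-CNF formula $\varphi$, one can compute in polynomial time a graph $F$ and a 3-coloring of $F-e$ for every edge $e$, such that $F$ is 3-colorable exactly if $\varphi$ is satisfiable. In their construction [5, Appendix D], every vertex of $F$ lies in a triangle.

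**Theorem 10.** *Computing a minimum vertex cover of a graph from minimum vertex covers of all its one-edge-deleted subgraphs is NP-hard.*

*Proof.* We work with the complementary independent sets and write $\alpha$ for their maximum size. Let $F$ have $n$ vertices. We may assume that each given coloring of $F-e$ assigns the same color to both ends of $e$, since otherwise $\varphi$ is satisfiable.

The graph $G$ has a vertex $a$ and vertices $(v,c)$ for $v\in V(F)$ and $c\in\{0,1,2,3\}$. Its edges are as follows:

- each *column* $\{v\}\times\{0,1,2,3\}$ is a clique;
- $(u,c)$ and $(v,c)$ are adjacent if $uv\in E(F)$ and $c\ne0$;
- $a$ is adjacent to every $(v,0)$.

Then $\alpha(G)\le n+1$, with equality exactly if $F$ is 3-colorable.

For each edge $e$, we exhibit an independent set of size $n+1$ in $G-e$.

- If $e$ lies in the column of $v$, take both ends of $e$ and all $(u,0)$ with $u\ne v$.
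- If $e$ joins $(u,c)$ and $(v,c)$, take $a$ and the coloring of $F-uv$, permuted so that $u$ and $v$ have color $c$.
- If $e$ joins $a$ and $(v,0)$, take both ends and a 3-coloring of $F-v$. We obtain one by restricting the coloring for any edge at $v$.

These sets are maximum. If $e$ lies in no column, the columns and $\{a\}$ still partition $G-e$ into $n+1$ cliques. So let $e$ lie in the column of $v$. An independent set of size $n+2$ would contain $a$, both ends of $e$, and one vertex of every other column. Because of $a$, it would not use color 0. Thus $v$ would have two of the three colors, and the other two vertices of a triangle through $v$ would both have the third. This is impossible.

We can therefore answer every query, and an optimal solution for $G$ tells us whether $\varphi$ is satisfiable. ∎

*Proof of Theorem 2.* Choose $H\notin\Pi$ with the fewest edges and, subject to this, the fewest vertices. All proper subgraphs of $H$, induced or not, belong to $\Pi$. In the graph $G$ from Theorem 10, replace each edge $uv$ by a copy of $H$ that contains $u$ and $v$ and whose other vertices are new. Call the result $G'$.

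A set meeting all copies yields a vertex cover of $G$ that is no larger: replace each new vertex by an end of its edge. Conversely, every vertex cover of $G$ is a solution for $G'$, by Lemma 3. So the two optima agree.

Let $f$ be an edge in the copy for $uv$. Every solution for $G'-f$ meets all other copies, so it is at least as large as a minimum vertex cover $C$ of $G-uv$. The graph $G-C$ has at most one edge. Hence every block of $G'-f-C$ lies within one copy and is a proper subgraph of $H$. It follows that $C$ is an optimal solution for $G'-f$. We know such a set $C$ from the proof of Theorem 10, so we can again answer every query. ∎

## 5 Conclusion and Future Research

For every block property, we determined which constant numbers of queries make the deletion problem easy. Under vertex deletion, the threshold is the size of the largest obstruction. Under edge deletion, no number of queries suffices.

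Our results do not determine how fast the number of queries must grow when the obstructions are unbounded. Is logarithmic growth the answer for Feedback Vertex Set, and is polynomial growth needed for Odd Cycle Transversal? The classification also leaves out edge addition, as well as properties with obstructions that are not 2-connected. Cluster Vertex Deletion, where three queries suffice, is a natural first case.

## References

[1] M. Agrawal and V. Arvind. Geometric sets of low information content. *Theoret. Comput. Sci.* 158, 1996.

[2] R. Beigel, M. Kummer, and F. Stephan. Approximable sets. *Inform. and Comput.* 120, 1995.

[3] H.-J. Böckenhauer, J. Hromkovič, T. Mömke, and P. Widmayer. On the hardness of reoptimization. *SOFSEM*, 2008.

[4] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9, 1988.

[5] E. Burjons, F. Frei, E. Hemaspaandra, D. Komm, and D. Wehner. Finding optimal solutions with neighborly help. *MFCS*, 2019; *Algorithmica*, 2024. Numbering follows arXiv:1906.10078.

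[6] J.-Y. Cai and G. E. Meyer. Graph minimal uncolorability is $\mathrm D^{\mathrm P}$-complete. *SIAM J. Comput.* 16, 1987.

[7] P. Erdős. Graph theory and probability. *Canad. J. Math.* 11, 1959.

[8] F. Frei, E. Hemaspaandra, and J. Rothe. Complexity of stability. *ISAAC*, 2020.

[9] V. Guruswami and E. Lee. Inapproximability of $H$-transversal/packing. *SIAM J. Discrete Math.* 31, 2017.

[10] J. M. Lewis and M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. System Sci.* 20, 1980.

[11] A. Lubotzky, R. Phillips, and P. Sarnak. Ramanujan graphs. *Combinatorica* 8, 1988.

[12] V. Müller. On colorings of graphs without short cycles. *Discrete Math.* 26, 1979.

[13] M. Ogihara. Polynomial-time membership comparable sets. *SIAM J. Comput.* 24, 1995.

[14] C. H. Papadimitriou and D. Wolfe. The complexity of facets resolved. *J. Comput. System Sci.* 37, 1988.

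[15] C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43, 1991.

[16] R. M. Tanner. Explicit concentrators from generalized $N$-gons. *SIAM J. Algebraic Discrete Methods* 5, 1984.

## Appendix A. Proof of Lemma 6

Take $N$ variables, with $N$ large, and let $\theta=1/(2g)$. For each ordered tuple of $d$ distinct variables, include the clause $(x_1=1)\vee\dots\vee(x_d=d)$ independently with probability $N^{1-d+\theta}$. Call a cycle of the incidence graph *short* if its length is at most $g$.

Suppose that two distinct short cycles contain clauses with a common variable. Their $m\le g$ clauses span a connected incidence graph with at least two independent cycles, so they involve at most $(d-1)m-1$ variables. The expected number of such configurations is $O(N^{\theta g-1})=o(1)$. With high probability, we can therefore remove one clause from every short cycle while removing at most one clause at each variable.

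Now fix a nonconstant assignment. Let $c$ be its most frequent color, and let $s\ge1$ variables have other colors. A clause is violated if position $c$ holds one of these $s$ variables and all other positions hold variables of color $c$. There are at least $s(N/d-d)^{d-1}$ such tuples, so we include $\Omega(sN^\theta)$ of them in expectation.

By Chernoff's bound, the probability of including at most $s$ of them is $\exp(-\Omega(sN^\theta))$. There are at most $d(Nd)^s$ assignments with this value of $s$. By the union bound, with high probability every nonconstant assignment violates more than $s$ such clauses. At most $s$ of them are removed, so one remains. ∎

## Appendix B. Proof of Lemma 8

We store bits in vertex covers of bipartite expanders. On its own, such a gadget fails (W4), since every cover meets every edge. We therefore pad each edge with extra vertices, and we let the stored bits force selected padding vertices into the hitting set. This makes both ends of the edge unnecessary. The forcing mechanism is built from the same gadgets, so it protects its own vertices too. Finally, we average over all shifts of the state so that all states have the same cost.

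Using expanders to keep copies of a variable consistent is an idea of Papadimitriou and Yannakakis [15]. We need two known existence results.

- **(E1)** There are arbitrarily large bipartite 30-regular graphs of arbitrarily large girth whose nontrivial eigenvalues have absolute value at most $2\sqrt{29}<11$ [11].
- **(E2)** For every sufficiently large even $N$, there is a 30-regular graph on $N$ vertices in which at least $|Z|$ edges leave each set $Z$ of at most $N/2$ vertices [4].

Set
$$L=32q,\qquad r=210L,\qquad \rho=100dr,\qquad g=10\bigl(75q+L(d-1)\bigr)+10.$$
One more parameter, $h$, is chosen last. All $O(\cdot)$ terms refer to $h\to\infty$ with everything else fixed.

### B.1 Units

Take a large graph from (E1) with girth greater than $g$ and parts $A_0,A_1$ of size $n$. Build a *unit* as follows.

- Extend each edge to a *base edge* of size $d$ by adding new vertices, called *leaves*.
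- For each $b\in\{0,1\}$, add $\rho$ new vertices, the *$b$-ports*. Each $b$-port lies in 30 *port edges*. Each of these consists of the port, $\lfloor d/2\rfloor$ *anchors* from $A_{1-b}$, and enough new leaves to have size $d$.

Choose all anchors distinct and at pairwise distance greater than $g$ in the expander. Base edges and port edges are the *unit edges*. Each contains at least $L$ leaves, and each vertex lies in at most 31 of them. *Side $b$* consists of $A_b$ and the $b$-ports. Each side meets all unit edges.

Let $S$ meet all unit edges. The *value* of the unit is the $b$ that maximizes $|S\cap A_b|$, with ties broken toward 0. The vertices of side $b$ are *standard*. A standard vertex outside $S$ is *missing*, and a nonstandard vertex in $S$ is *extra*.

**Lemma 11.** *The number of missing vertices is at most $0.7$ times the number of extra vertices.*

*Proof.* Let there be $x$ extra vertices. Put $X=A_b\setminus S$ and $Y=A_{1-b}\setminus S$, so that $|Y|\ge|X|$. Every edge between $X$ and $Y$ accounts for its own extra leaf.

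If $|X|\le n/2$, each neighbor of $X$ is either extra or an end of such an edge. Tanner's bound [16] gives
$$x\ge|N(X)|\ge\frac{30^2\,|X|}{11^2+(30^2-11^2)|X|/n}\ge\tfrac32|X|.$$
If $|X|>n/2$, the expander mixing lemma gives
$$x\ge e(X,Y)\ge 30|X||Y|/n-11\sqrt{|X||Y|}\ge4|X|.$$
Each missing port needs an extra vertex in each of its 30 port edges, and these vertices are all distinct. So at most $\frac23x+\frac1{30}x=0.7x$ vertices are missing. ∎

For a collection of units, the *excess* of $S$ is the number of extra vertices minus the number of missing ones. It equals $|S|$ minus $n+\rho$ for each unit. By Lemma 11,
$$\text{excess}\ge0.3\cdot\text{extra}\qquad\text{and}\qquad\text{missing}\le\tfrac73\cdot\text{excess}.\tag{1}$$

To *install* a clause with at most three literals on unit values, we add $r$ disjoint *clause edges* of $d$ ports each. For a literal "$u$ has value $b$," each of these edges uses at least $\lfloor d/3\rfloor$ of the $b$-ports of $u$. If the clause is false, hitting its edges takes at least $r$ extra vertices. No port will be used twice; $\rho$ is large enough for all uses below.

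### B.2 Cells

Let $M=2^h$ and $J=L(d-1)h+1$. A *cell* has $J$ input bits. The last is the payload. The others form $L$ *layers*, each consisting of $d-1$ *selectors* of $h$ bits.

For every selector, take a circuit of $O(Mh)$ copy, negation, and conjunction gates, with fan-in and fan-out at most two. It has one output gate for each $a\in\{0,1\}^h$, which is 1 exactly if the selector equals $a$. Every gate computes a nonconstant function.

Use one unit for each input bit and each gate, and install the at most four clauses that define each gate. In each output unit, designate an unused 0-port as a *control*. It is *active* if the unit has value 1. Thus inactive controls are standard, and active controls are not. The unused ports of the input units are called *external*.

Assign the leaves to layers so that every unit edge has a leaf in every layer. For each leaf, add one *control edge*. It consists of the leaf and one control from each of the $d-1$ selectors in its layer.

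**Lemma 12.** *For large $h$, the control edges can be chosen such that the cell has girth greater than $g$, the external ports have pairwise distance greater than $g$, and each control lies in at most $K=O(h)$ control edges.*

*Proof.* The first two properties hold before any control edges are added. Indeed, a cycle outside a single expander, or a path between two external ports, must travel within an expander from one anchor to another.

There are $O(Mh)$ leaves. Choose $K=O(h)$ so that fewer than $M/2$ controls of a selector can ever reach load $K$. Fill the control edges one control at a time. Each time, choose a control of load below $K$ at distance greater than $g$ from the partial edge and from all external ports. This preserves both properties.

All degrees are $O(h)$, and there are $O(h)$ external ports. So the distance conditions exclude only $h^{O(1)}$ controls, which is less than $M/2$. ∎

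A hitting set of the cell has *state* $\sigma\in\{0,1\}^J$ if the input units have the values $\sigma$ and all gates have the correct values. Then each selector has exactly one active control. A control edge *fires* if all its controls are active. By linearity, at most one edge fires in each layer.

The standard vertices for $\sigma$, together with the leaves of the firing edges, form a hitting set with state $\sigma$. Hence the least excess $\kappa(\sigma)$ of such a hitting set satisfies $0\le\kappa(\sigma)\le L$. Call a hitting set with state $\sigma$ *best* if its excess is $\kappa(\sigma)$. By (1), a best set has fewer than $75q$ missing vertices.

**Lemma 13.** *If $S$ is a best set, then deleting $S$ from the incidence graph of the cell leaves a forest with at most one external port in each component. Every vertex of the cell lies in some best set.*

*Proof.* First delete all standard vertices and all active controls from the incidence graph. A control edge retains only its leaf. A base edge retains only its leaves and one expander vertex. A port edge retains its leaves and either its port or its anchors.

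Every path in this graph has at most nine nodes. The longest possibilities have one of the two forms

- control edge, leaf, base edge, anchor, port edge, anchor, base edge, leaf, control edge;
- control edge, leaf, port edge, port, clause edge, port, port edge, leaf, control edge.

The graph obtained by deleting $S$ contains at most $m=75q+L(d-1)$ additional vertices, namely missing vertices and active controls. Its paths therefore have at most $10m+9<g$ nodes. Lemma 12 now gives the first claim.

For the second claim, note that firing can be prevented in a layer even if one selector is prescribed. The active control of that selector lies in at most $K<M$ control edges, so we can set a second selector to avoid all of them.

If $v$ lies on side $b$ of a unit, choose a state in which that unit has value $b$ and nothing fires. The standard vertices then form a best set containing $v$. If $v$ is a leaf, choose a state in which only its control edge fires. Every hitting set with this state has an extra vertex, so its excess is at least 1 by (1). Hence the standard vertices together with $v$ form a best set. ∎

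### B.3 The Register

Take a graph from (E2) with vertex set $\{0,1\}^J$, and take one cell for each vertex $\gamma$. Write $x_i^\gamma$ for the $i$th input of cell $\gamma$. For every edge $\gamma\gamma'$ and every $i$, install on external ports the two clauses expressing
$$x_i^\gamma\oplus\gamma_i=x_i^{\gamma'}\oplus\gamma'_i.$$
This is the hypergraph $W$, and it is linear. For $T_{i,b}$, take $5d$ unused external $b$-ports of the $i$th input unit of cell $0$. No two terminals share a hyperedge.

**Lemma 14.** *The minimum hitting sets of $W$ are exactly the sets that, for some $\sigma\in\{0,1\}^J$, consist of a best set with state $\sigma\oplus\gamma$ in each cell $\gamma$.*

*Proof.* Such a set hits all clause edges between cells. Each of them has a true literal with at least $\lfloor d/3\rfloor$ standard ports, of which fewer than $75q$ are missing. The total excess is
$$\kappa^*=\sum_\gamma\kappa(\sigma\oplus\gamma),$$
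which does not depend on $\sigma$.

Now let $S$ be any hitting set. Call a cell *heavy* if it contains at least $r/2$ extra vertices, and *light* otherwise. By (1), a heavy cell has excess at least $0.15r=31.5L$.

A light cell satisfies its gate clauses, so it has a state. Two adjacent light cells satisfy the clauses between them. Thus, in each connected component of light cells, there is a common $\sigma$ such that cell $\gamma$ has state $\sigma\oplus\gamma$.

Suppose that there are $b$ heavy cells. By (E2), the light components that contain at most half of all cells have at most $30b$ cells in total. There is at most one larger component. Take its $\sigma$ if it exists, and any $\sigma$ otherwise.

All but at most $31b$ cells then have excess at least $\kappa(\sigma\oplus\gamma)$. The others have nonnegative excess, and $\kappa\le L$. So the total excess is at least
$$\kappa^*-31bL+31.5bL.$$
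A minimum hitting set therefore has $b=0$, and its part in every cell is best. ∎

We call $\sigma$ the state of such a set. It remains to verify the four properties.

**(W1) and (W3).** Property (W1) follows from Lemmas 13 and 14, since any one cell can be given any state. For (W3), each cell leaves a forest, and each of its components has at most one external port. That port is used in at most one clause edge, and in none if it is a terminal. Adding the clause edges between cells therefore creates no cycle and connects no two terminals.

For the other two properties, fix a minimum hitting set $S$. Call a hyperedge *safe* if it contains at least two standard vertices of $S$. Since each cell has fewer than $75q$ missing vertices, the following hyperedges are safe:

- every clause edge;
- every port edge of a nonstandard port, because its anchors are standard;
- every control edge with at least $d-2$ inactive controls.

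**(W2).** A nonstandard terminal lies only in its port edges, which are safe. By minimality, it is not in $S$. Fewer than $75q$ standard terminals are missing.

**(W4).** Let $|Q|\le q$. Call a layer *dirty* if some vertex of $Q$ is a leaf or a control of that layer in its cell. At most $q$ layers are dirty, so at least $31q$ are clean. We choose the address $s$ layer by layer, keeping in mind that cell $\gamma$ sees the selectors shifted by $\gamma$.

In each dirty layer, choose the selectors such that no control edge through a vertex of $Q$ has an active control. This excludes at most $qK<M$ values for each selector.

There are at most $31q$ pairs $(v,f)$ with $v\in Q$ and $f$ a unit edge containing $v$. Give each pair its own clean layer. Choose a leaf $\ell_{v,f}$ of $f$ in that layer, and set the selectors so that the control edge of this leaf fires. Since its layer is clean, $\ell_{v,f}\notin Q$. Set all remaining selectors arbitrarily.

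Suppose that $S$ has address $s$ and contains some $v\in Q$. For each unit edge $f\ni v$, the set $S$ meets the firing edge of $\ell_{v,f}$. If $\ell_{v,f}\notin S$, then $S$ contains an active control $c$ of that edge, and we replace $c$ by $\ell_{v,f}$.

All other hyperedges through $c$ are safe. This holds for its port edges because $c$ is nonstandard. It holds for its other control edges because, by linearity, they contain no further active control. The replacements remove no standard vertex, and they do not remove $v$. So we obtain a hitting set that is no larger than $S$ and in which all safe hyperedges are still safe.

Now every unit edge $f$ through $v$ is hit by $\ell_{v,f}$, and every clause edge or control edge through $v$ is safe. We can therefore remove $v$, contradicting the minimality of $S$. This proves (W4) and completes the proof of Lemma 8. ∎
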